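\documentclass[american]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\allowdisplaybreaks
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\begin{frontmatter}
\title{Removing the cut-off error of continuum coherent-state path integrals to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The paper constructs bosonic thermal coherent-state path integrals over smooth
paths whose error is an arbitrarily high inverse power of the Matsubara cut-off
$b$. The Hamiltonian may be any polynomial with a positive definite leading
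part, at any coupling and positive temperature. The action contains its Weyl
symbol and real polynomial counterterms, which are local in time and independent
of temperature. The error of the uncorrected integral is also determined: it is
an explicit thermal average divided by $b$, and no choice of the frequency
filter removes it for all Hamiltonians. For the Bose--Hubbard model with a sharp
cut-off, shifting the interaction, the chemical potential and the zero of energy
reduces it to $\cO(b^{-2}\ln^2 b)$. Finally, the recent claim that Weyl order
suits every polynomial Hamiltonian is disproved by a stable sextic model whose
cut-off integrals grow exponentially with $b$. All estimates are
nonperturbative.
\end{abstract}
\end{frontmatter}
\tableofcontents

\section{Introduction}

Calculations with coherent-state path integrals are usually done in the
Matsubara frequency domain, where the natural regularization is to keep finitely
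many frequencies. It has been known since the work of Berezin
\cite{berezin71,berezin80} that phase-space path integrals depend on the chosen
finite-dimensional approximation, and that this choice is tied to operator
ordering. Wilson and Galitski \cite{wilson} showed that a formal continuum
treatment fails already for one Bose--Hubbard site. Kordas et al.\ \cite{kordas}
recovered the correct answer for that model by passing through position and
momentum variables.

The closest predecessor of this work is the paper of Urba\'nski
\cite{urbanski}. It proposes to use the Weyl symbol, to keep the frequencies
$2\pi n/\beta$ with $|n|\le b$, and to let $b\to\infty$. It also finds the
normalizing factor. A renormalization argument is offered for the claim that the
limit is the partition function for every polynomial Hamiltonian. That argument
suggests an error of order $1/b$. It does not compute the error, and it treats
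field-dependent remainders as if they were uniformly small.

Here the cut-off error is computed and then removed. The main result is that,
for an elliptic polynomial Hamiltonian and any $K$, a smooth cut-off and
finitely many local counterterms give an error $\cO(b^{-K})$. The idea of
improving an action by local terms is due to Symanzik \cite{symanzik}. The
difficulty in the present setting is that the integrand oscillates, so its
remainders cannot be bounded by means of a positive measure. We also show that
some restriction on the Hamiltonian is necessary even for plain convergence.

Section~\ref{sec:def} defines the integrals and states the results.
Section~\ref{sec:tests} applies the first-order formula to basic models. The
general derivation occupies Sec.~\ref{sec:main}, and Sec.~\ref{sec:counter}
gives the counterexample. Other constructions are compared with ours in
Sec.~\ref{sec:compare}, and Sec.~\ref{sec:end} concludes. Two appendices contain
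the technical estimates.

\section{Band-limited constructions}\label{sec:def}

\subsection{Weyl symbols}

There are $M$ modes, $\z\in\mathbb C^M$, and
$\dd\z^\dag\dd\z=\prod_i\dd\mathrm{Re}\,z_i\,\dd\mathrm{Im}\,z_i/\pi$. The
Weyl-ordered operator with symbol $F$ is denoted by $\Op(F)$. We put
\begin{equation}
D=\frac12\sum_i\left(\partial_{z_i}\otimes\partial_{\bar z_i}
-\partial_{\bar z_i}\otimes\partial_{z_i}\right)
\end{equation}
and write $D^k(F,G)$ for $D^k(F\otimes G)$ evaluated at equal arguments. Then
$\Op(F)\Op(G)=\Op(F\#G)$, where $F\#G=\sum_kD^k(F,G)/k!$ for polynomials.

Except in Sec.~\ref{sec:counter}, the Hamiltonian is $\hat H=\Op(\cH)$ with
$\cH$ a real \emph{elliptic} polynomial of degree $d\ge2$. This means that its
homogeneous part $\cH_d$ of top degree is positive for $\z\ne0$. The lower terms
are arbitrary, and neither convexity nor particle number conservation is
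assumed. Such an operator is essentially self-adjoint on the Schwartz space
\cite{shubin}. We write $\cZ=\Tr e^{-\beta\hat H}$ and
$\langle\cdot\rangle$ for the thermal average.

\subsection{Procedure using a frequency filter}

Let $\omega_n=2\pi n/\beta$, and let $\Omega=\omega_b$ be the cut-off frequency.
A \emph{filter} is a function $w(v)=\nu(\{a:a\ge|v|\})$, where $\nu$ is a finite
signed measure on $[\frac12,1]$ of total mass one. Thus $w=1$ for
$|v|\le\frac12$ and $w=0$ for $|v|>1$. The \emph{sharp} filter has
$\nu=\delta_1$. A filter is \emph{smooth} if $w\in C^\infty(\mathbb R)$.

We put $w_n=w(n/b)$, keep only the frequencies with $w_n\ne0$, and integrate
over the paths $\z(\tau)=\beta^{-1/2}\sum_n\z_ne^{\ii\omega_n\tau}$:
\begin{align}
\cZ_b[F]&=\cN^M\int\prod_n\dd\z_n^\dag\dd\z_n\,
\exp\left[-\sum_n\frac{\ii\omega_n}{w_n}\z_n^\dag\z_n
-\int_0^\beta\dd\tau\,F(\z(\tau))\right],\label{Zb}\\
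\cN&=\frac1\beta\prod_{n>0}\frac{\omega_n^2}{w_n^2}.\nonumber
\end{align}
The integral converges absolutely whenever $F\ge c|\z|^2-C$ with $c>0$. For the
sharp filter, $\cZ_b[\cH]$ is exactly the integral of \cite{urbanski}, including
its normalization.

The leading error depends on the filter through the numbers
\begin{equation}
\kappa_k=\int_0^\infty\left[1-S(u)^k\right]\dd u,\qquad
S(u)=\frac2\pi\int\Si(au)\,\dd\nu(a),\label{kappa}
\end{equation}
where $\Si$ is the sine integral and the $u$ integral is improper. They enter
the real polynomial
\begin{equation}
\cC=-\sum_{k=2,4,\dots,d}\frac{\kappa_k}{k!}\,D^k(\cH,\cH).\label{C}
\end{equation}

\subsection{Results to be established}

Error terms refer to $b\to\infty$ with $\cH$, $w$, $K$ and $\beta$ fixed.

\medskip\noindent\textbf{(A) Arbitrary order.} \emph{Let $\cH$ be elliptic, $w$
smooth and $K\ge2$ an integer. There are real polynomials
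$\cC_1,\dots,\cC_{K-1}$ with $\deg\cC_k\le d(k+1)-2$, depending only on $\cH$,
$w$ and $K$, such that for every $\beta>0$}
\begin{equation}
\cZ_b\left[\cH+\sum_{k=1}^{K-1}\frac{\cC_k}{\Omega^k}
+\frac{|\z|^{d(K+1)}}{\Omega^K}\right]=\cZ+\cO\left(b^{-K}\right).\label{A}
\end{equation}
The last term in the bracket serves to make the integral convergent. The
polynomials $\cC_k$ are produced by the recursion of Sec.~\ref{sec:recursion}.

\medskip\noindent\textbf{(B) Leading error.} \emph{For elliptic $\cH$ and every
filter, including the sharp one,}
\begin{align}
\frac{\cZ_b[\cH]}{\cZ}&=1+\frac\beta\Omega\langle\Op(\cC)\rangle
+\cO\left(b^{-2}\ln^2b\right),\label{B1}\\
\cZ_b\left[\cH+\frac{\cC}{\Omega}+\frac{|\z|^{3d}}{\Omega^2}\right]
&=\cZ+\cO\left(b^{-2}\ln^2b\right).\label{B2}
\end{align}
\emph{If $d\le4$, the term $|\z|^{3d}/\Omega^2$ may be omitted.}

\medskip\noindent\textbf{(C) Failure without ellipticity.} \emph{There is a real
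polynomial $\cH$ of degree six such that $\cH\ge|\z|^2$, the operator $\hat H$
is essentially self-adjoint, and $\hat H\ge\Op(|\z|^2)$. In particular $\cZ$ is
finite and all $\cZ_b[\cH]$ converge absolutely. Nevertheless, for the sharp
filter and every $\beta>0$,}
\begin{equation}
\liminf_{b\to\infty}b^{-1}\ln\cZ_b[\cH]>0.\label{Cdiv}
\end{equation}

\section{Tests on the oscillator and the Bose--Hubbard model}\label{sec:tests}

For the sharp filter, $\kappa_2=2/\pi$ and $\kappa_4=0$ (see \ref{app:kernel}).
So for Hamiltonians of degree at most four,
\begin{equation}
\frac{\cC}{\Omega}=\gamma\sum_{ij}\left(
\left|\partial_{\bar z_i}\partial_{z_j}\cH\right|^2
-\left|\partial_{z_i}\partial_{z_j}\cH\right|^2\right),\qquad
\gamma=\frac{\beta}{4\pi^2b}.\label{quartic}
\end{equation}
The oscillator $\cH=A|z|^2$ provides an independent check. Its integral is
Gaussian, and the product formula for $\sinh$ gives
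\begin{equation}
\frac{\cZ_b[\cH]}{\cZ}=\prod_{n>b}\left(1+\frac{A^2}{\omega_n^2}\right)
=1+\beta\gamma A^2+\cO\left(b^{-2}\right),
\end{equation}
in agreement with Eqs.~(\ref{B1}) and (\ref{quartic}).

The Bose--Hubbard model on a finite lattice, with Hermitian hopping $t_{ij}$
($t_{ii}=0$), repulsion $U>0$ and any chemical potential $\mu$, has the elliptic
symbol
\begin{equation}
\cH=-\sum_{ij}t_{ij}\bar z_iz_j+\sum_i\left[\frac U2|z_i|^4-(U+\mu)|z_i|^2
+\frac U4+\frac\mu2\right].
\end{equation}
Its counterterm is
\begin{equation}
\frac\cC\Omega=\gamma\sum_{ij}|t_{ij}|^2+\gamma\sum_i
\left[3U^2|z_i|^4-4U(U+\mu)|z_i|^2+(U+\mu)^2\right].
\end{equation}
Up to an additive constant, the corrected symbol again describes a Bose--Hubbard
model, with the same hopping and with
\begin{equation}
U\to U+6\gamma U^2,\qquad\mu\to\mu+\gamma U(4\mu-2U).\label{shift}
\end{equation}

A well-chosen filter cannot replace the counterterms. Equation~(\ref{kappa})
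implies
\begin{equation}
2\kappa_2-\kappa_4=\int_0^\infty\left[1-S(u)^2\right]^2\dd u>0.
\end{equation}
If $\kappa_2\ne0$, then $\cH=|z|^2$ has $\cC=\kappa_2/4\ne0$. If $\kappa_2=0$,
then $\cH=|z|^4$ has $\cC=-\kappa_4/4\ne0$. By Eq.~(\ref{B1}), every filter
therefore leaves an error of exact order $1/b$ for one of these two
Hamiltonians.

\section{Identifying and removing the cut-off error}\label{sec:main}

The derivation first rewrites Eq.~(\ref{Zb}) exactly as a product of short-time
operators coupled in pairs. It then shows that, to a given accuracy, only graphs
with boundedly many couplings matter. These are evaluated to first order, and
finally cancelled to all orders.

\subsection{An exact discrete form}

We fix $K\ge2$ and an integer $J>d(K+1)$, and set
\begin{equation}
N=Jb,\qquad\Delta=\beta/N,\qquad\theta=\Omega\Delta=2\pi/J,\qquad
\varepsilon=\Delta^{1/d}.
\end{equation}
Note that $\theta$ depends on neither $b$ nor $\beta$. Every symbol in (A) and
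(B) has the form
\begin{equation}
F=\cH+\sum_{k=1}^K\Delta^kV_k\label{F}
\end{equation}
with fixed real polynomials $V_k$ of one of two types:
\begin{itemize}
\item[(i)] $\deg V_k\le d(k+1)-2$ for $k<K$, and $V_K$ is a positive multiple of
$|\z|^{d(K+1)}$;
\item[(ii)] $\deg V_k\le d$ for all $k$.
\end{itemize}
From now on $b$ is large, and $c,C$ denote positive constants independent of
$b$.

The function $F(\z(\tau))$ is a trigonometric polynomial of degree less than
$N$. Its integral is therefore \emph{equal} to its Riemann sum over the points
$\tau_l=\beta-l\Delta$, $l=1,\dots,N$. The Hamiltonian factor in Eq.~(\ref{Zb})
becomes $\prod_lf(\z(\tau_l))$, where
\begin{equation}
f(\z)=e^{-\Delta F(\z)}=\int\dd\xi^\dag\dd\xi\,\hat f(\xi)\,
e^{\ii(\xi^\dag\z+\z^\dag\xi)}
\end{equation}
is a Schwartz function. On two plane waves, $D$ acts as multiplication by
$D(\xi,\xi')=-\ii\,\mathrm{Im}\,\xi^\dag\xi'$. We abbreviate
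$D_{ll'}=D(\xi_l,\xi_{l'})$.

We insert a factor $\exp(-\eta\sum_n\z_n^\dag\z_n)$, do the Gaussian integrals
over $\z_n$, and let $\eta\downarrow0$. The mode $n$ gives
\begin{equation}
\left(\eta+\frac{\ii\omega_n}{w_n}\right)^{-M}
\exp\left[-\frac{\left|\sum_l\xi_le^{-\ii\omega_n\tau_l}\right|^2}
{\beta(\eta+\ii\omega_n/w_n)}\right].
\end{equation}
The exponentials have modulus at most one, and the mode $n=0$ gives an
approximate delta function. The limit can thus be taken, the prefactors cancel
$\cN^M$, and
\begin{equation}
\cZ_b[F]=\int\prod_l\dd\xi_l^\dag\dd\xi_l\,\hat f(\xi_l)\;
\delta\Big(\sum_l\xi_l\Big)\exp\sum_{l<l'}s_b\big((l'-l)\Delta\big)D_{ll'}.
\end{equation}
Here $\delta$ is normalized for the measure $\dd\xi^\dag\dd\xi$, and
\begin{equation}
s_b(\tau)=\frac2\pi\sum_{n>0}\frac{w_n}{n}\sin\omega_n\tau
\end{equation}
is the filtered Fourier series of $s(\tau)=1-2\tau/\beta$ on $(0,\beta)$.

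Let $r=s_b-s$ and $r_j=r(j\Delta)$. When $\sum_l\xi_l=0$, antisymmetry and
bilinearity give
$\sum_{l<l'}(l'-l)D_{ll'}=\frac12\sum_{l,l'}(l'-l)D_{ll'}=0$. Hence
$s_b(j\Delta)$ may be replaced by $1+r_j$. On the other hand, the unitary
operators $W(\xi)=\exp[\ii(\xi^\dag\mathbf a+\mathbf a^\dag\xi)]$ satisfy, as
distributions,
$\Tr[W(\xi_1)\cdots W(\xi_N)]=\delta(\sum_l\xi_l)\exp\sum_{l<l'}D_{ll'}$.
Consequently
\begin{equation}
\cZ_b[F]=\int\prod_l\dd\xi_l^\dag\dd\xi_l\,\hat f(\xi_l)\,
\Tr\left[W(\xi_1)\cdots W(\xi_N)\right]\prod_{l<l'}e^{r_{l'-l}D_{ll'}}.
\label{exact}
\end{equation}
Without the last product this is $\Tr T^N$ with $T=\Op(f)$, the time-sliced Weyl
integral \cite{berezin80}. The cut-off adds only pair couplings of modulus one.

Clearly $r_{N-j}=-r_j$. With $\rho=S-1$, it is shown in \ref{app:kernel} that
\begin{equation}
r(\tau)=\rho(\Omega\tau)+\cO(1/b)\quad(0<\tau\le\beta/2),\qquad
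|\rho(u)|\le\frac C{1+u}\quad(u>0).\label{r}
\end{equation}
Thus $|r_j|\le C/\min(j,N-j)$ and
\begin{equation}
\lambda:=1+\sum_{j=1}^{N-1}|r_j|=\cO(\ln N).
\end{equation}
For a smooth filter, $\rho$ decays faster than any power of $u$, and the error
in Eq.~(\ref{r}) decays faster than any power of $b$. In that case
$\lambda=\cO(1)$.

\subsection{Bounds on the short-time operators}\label{sec:bounds}

Let $\Lambda=1+\mathbf a^\dag\mathbf a$. A family of operators $A$, depending on
$b$ and possibly on time labels, is called \emph{tame} if for each $m$ there is
$m'$ such that $\Lambda^mA\Lambda^{-m'}$ and $\Lambda^mA^\dag\Lambda^{-m'}$ are
uniformly bounded. It is called \emph{smoothing} if each $\Lambda^mA\Lambda^m$
is uniformly bounded. For operators, $A=\cO(\Delta^k)$ means that $\Delta^{-k}A$
is tame. A product of boundedly many tame factors is tame. If one factor is
smoothing, the product is smoothing, and its trace is uniformly bounded and
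cyclic.

The following facts are proved in \ref{app:operators}. In them $0\le j\le N$,
$X=e^{-\Delta\hat H}$, and $\partial^\alpha$ is a derivative in $\z,\z^\dag$.
\begin{itemize}
\item[(a)] $|\hat f(\xi)|\le C\varepsilon^{-2M}e^{-|\xi|/\varepsilon}$. The
$m$-th absolute moment of this majorant is at most $C^{m+1}m!\,\varepsilon^m$.
\item[(b)] $\|T^j\|\le e^{Cj\Delta}$ and
$\|\Op(\partial^\alpha f)\|\le C_\alpha\varepsilon^{|\alpha|}$. The trace norm
of $\Op(\partial^\alpha f)$ is at most $C_\alpha N^{M+1}$. For $\alpha\ne0$,
\begin{equation}
\left\|\Op(\partial^\alpha f)T^j\right\|\le\frac{C_\alpha}{j+1}.\label{gap}
\end{equation}
\item[(c)] The families $T^j$ and $e^{-\tau\hat H}$, $0\le\tau\le\beta$, are
tame. They are smoothing when $j/N$, respectively $\tau$, is bounded away from
zero.
\item[(d)] $X$ and $\Op(\partial^\alpha f)$ equal their Taylor polynomials of
degree $k$ in $\Delta$ up to $\cO(\Delta^{k+1})$. For $T^j$ the remainder is
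$(j+1)^{k+1}\cO(\Delta^{k+1})$. In particular
\begin{equation}
T-X=\cO(\Delta^2),\qquad
\Op(\partial^\alpha f)=\cO\big(\Delta^{\lceil|\alpha|/d\rceil}\big).
\label{small}
\end{equation}
\end{itemize}

\subsection{Reduction to graphs of bounded size}

Expanding the couplings in Eq.~(\ref{exact}) in powers of $r$ produces
multigraphs $G$ on the sites $1,\dots,N$. A pair $e=(l,l')$ joined by $k$ lines
carries the factor $(r_eD_e)^k/k!$, where $r_e=r_{l'-l}$. The resulting
amplitude $\cA(G)$ is a linear combination of traces of ordered products. An
isolated site contributes $T$ to such a product, and a site $l$ met by $\deg l$
lines contributes some $\Op(\partial^\alpha f)$ with $|\alpha|=\deg l$. The full
series need not converge, so it has to be truncated with a controlled remainder.

For a set $Y$ of at least two sites, called a polymer, define
\begin{equation}
u_Y(t)=\sum_{g}\prod_{e\in g}\left(e^{tr_eD_e}-1\right),
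\end{equation}
where $g$ runs over connected simple graphs with vertex set $Y$. The product of
couplings in Eq.~(\ref{exact}) is the finite sum of $\prod u_Y(1)$ over all
families of disjoint polymers. Fix a large integer $n_0$ and split
$u_Y(1)=u_Y^{\rm good}+u_Y^{\rm bad}$. The good part is the Taylor polynomial in
$t$ of degree $n_0-1$, evaluated at $t=1$. It is the sum over connected
multigraphs on $Y$ with fewer than $n_0$ lines.

\paragraph{Bad polymers}
Let $v=|Y|$. Suppose first that $v\le n_0$. We use Taylor's theorem and choose a
spanning tree in each $g$. Since $r_e$ is bounded, $D_e$ is imaginary, and
$|D_{ll'}|\le|\xi_l||\xi_{l'}|$,
\begin{equation}
|u_Y^{\rm bad}|\le C_{n_0}\sum_{\text{trees on }Y}\;\prod_{e}|r_e|
\sum_{m=n_0}^{2n_0}\Big(\sum_{l\in Y}|\xi_l|\Big)^{2m}.
\end{equation}
For $v>n_0$ the good part vanishes. Penrose's tree-graph inequality
\cite{penrose} states that if all $|1+x_e|\le1$, then the modulus of the sum of
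$\prod x_e$ over connected graphs is at most the sum of $\prod|x_e|$ over trees.
It gives
\begin{equation}
|u_Y^{\rm bad}|\le\sum_{\text{trees on }Y}\;\prod_e|r_e|
\prod_{l\in Y}|\xi_l|^{\deg l}.
\end{equation}

We integrate these bounds against the majorant in (a) and sum over $Y$. Placing
a labelled tree on the sites gives at most $N\lambda^{v-1}$, and the labelling
is compensated by $1/v!$. There are $(v-2)!/\prod(\deg l-1)!$ labelled trees
with given degrees, so $\sum_{\rm trees}\prod(\deg l)!\le C^vv!$. The polymers of
size $v>n_0$ therefore contribute at most $N(C\lambda\varepsilon^2)^{v-1}$. Even
with an extra factor $2^{|Y|}$, the total weight of one bad polymer is at most
\begin{equation}
x_{\rm bad}=C_{n_0}N\left(\lambda\varepsilon^2\right)^{n_0}.
\end{equation}

\paragraph{Good polymers}
Consider a family of bad polymers and good connected multigraphs. We fix the
variables $\xi_l$ of the bad sites and integrate over the others. This gives
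traces in which each bad site carries a unitary operator. Call the last site of
a good polymer its root. Let the successor of a root be the next site that
belongs to any polymer, or $N+1$ if there is none. If $j$ free sites lie between
them, the root and these sites are bounded by Eq.~(\ref{gap}). Every other site
of the good polymer gives a factor $C_{n_0}\varepsilon$, and there is at least
one such site. The remaining powers of $T$ give at most $e^{C\beta}$ in total.

One non-unitary factor has to be taken in trace norm. By (b), this costs at most
$C_{n_0}N^{M+2}$. If all sites are bad, we instead use the delta function to
replace one integral by a supremum. By (a), this costs
$C\varepsilon^{-2M}\le CN^M$.

To sum over positions, list the good polymers by decreasing root and mark all
successors. The family is determined by the bad polymers, the listed good
multigraphs up to translation, the marks, and the gaps $j$. Indeed, the
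successor of the next root in the list is the largest marked site that is
already placed and not yet used. The marks cost a factor $2^{|Y|}$ per polymer
and one overall factor $2$ for the point $N+1$. Summing over the shape and the
gap of one good polymer thus gives at most
\begin{equation}
x_{\rm good}=C_{n_0}\,\varepsilon\lambda^{n_0}\ln N.
\end{equation}

All families with $i$ bad and $i'$ good polymers contribute at most
$C_{n_0}N^{M+2}x_{\rm bad}^ix_{\rm good}^{i'}$. Since $\varepsilon$ is a
negative power of $N$ up to a constant, and $\lambda=\cO(\ln N)$, we can choose
$n_0$ so that the terms with $i\ge1$ or $i'\ge n_0$ sum to $\cO(\Delta^K)$. What
remains is a sum of amplitudes $\cA(G)$ with fewer than $n_0^2$ lines.

\paragraph{Power counting}
In a graph with boundedly many lines, some stretch of isolated sites has length
proportional to $N$. Facts (c) and (d) then give
\begin{equation}
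|\cA(G)|\le C\prod_l\Delta^{\lceil\deg l/d\rceil}\prod_{\rm lines}|r_e|.
\end{equation}
Suppose that $G$ has $v$ non-isolated sites, forming $c_G$ components. Define
its order by $o(G)=\sum_l\lceil\deg l/d\rceil-c_G$. Then
$c_G\le v-c_G\le o(G)$, and $G$ has at most $d\,o(G)$ lines. Summing over
positions gives a factor $CN^{c_G}\lambda^{v-c_G}$, so the graphs of order $o$
contribute $\cO((\lambda\Delta)^o)$. Taking also $n_0>dK$, we arrive at
\begin{equation}
\cZ_b[F]=\sum_{o(G)<K}\cA(G)+\cO\left((\lambda\Delta)^K\right).\label{graphs}
\end{equation}
The sum may be enlarged by any set of graphs with a bounded number of lines.

\subsection{The first order}

Take $K=2$. Only the empty graph and the graphs on two sites with at most $d$
lines appear in Eq.~(\ref{graphs}). Let
\begin{equation}
m_k=\Tr\left[\Op\big(D^k(\cH,\cH)\big)e^{-\beta\hat H}\right].
\end{equation}
These numbers vanish for odd $k$ and for $k>d$. By (d),
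$T-X=\Delta^2[\frac12\Op(\cH^2)-\frac12\hat H^2-\Op(V_1)]+\cO(\Delta^3)$. We
apply twice the identity
\begin{equation}
T^j=X^j+\sum_{i=0}^{j-1}T^i(T-X)X^{j-1-i}\label{tele}
\end{equation}
and use (c). The empty graph becomes
\begin{equation}
\Tr T^N=\cZ-\beta\Delta\cZ\langle\Op(V_1)\rangle
-\frac{\beta\Delta}2\sum_{k\ge2}\frac{m_k}{k!}+\cO(\Delta^2).\label{empty}
\end{equation}

For the two-site graphs, write $D^k(\cH\otimes\cH)=\sum_ah_a\otimes h_a'$ and
define
\begin{equation}
\Gamma_k(\tau)=\sum_a\Tr\left[\Op(h_a)e^{-\tau\hat H}\Op(h_a')
e^{-(\beta-\tau)\hat H}\right].
\end{equation}
By (c), $\Gamma_k$ is smooth on $[0,\beta]$. It satisfies
$\Gamma_k(\beta-\tau)=(-1)^k\Gamma_k(\tau)$ and
$\Gamma_k(0)=\sum_im_{k+i}/i!$. Cyclicity, (d) and Eq.~(\ref{tele}) show that
the two-site graphs sum to
\begin{equation}
\frac{\beta\Delta}2\sum_{j=1}^{N-1}\sum_{k=1}^d\frac{r_j^k}{k!}
\Gamma_k(j\Delta)+\cO(\lambda\Delta^2).\label{pair}
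\end{equation}

In this sum $\Gamma_k(\tau)$ may be replaced by $\sum_is(\tau)^im_{k+i}/i!$. The
difference $g_k$ of the two functions is smooth, has the same reflection
symmetry, and vanishes at $0$ and $\beta$. For $k\ge2$, the bound on $r_j$ gives
$\Delta\sum_j|r_j^kg_k(j\Delta)|=\cO(\Delta^2\ln N)$. For $k=1$ the oscillation
of $r$ is needed, and Eq.~(\ref{osc}) gives
$\Delta\sum_jr_jg_1(j\Delta)=\cO(\Delta^2)$.

After the replacement, the binomial theorem combines $r$ and $s$ into $s_b$.
Equation~(\ref{pair}) and the last sum in Eq.~(\ref{empty}) add up to
\begin{equation}
\frac\beta2\sum_{k\ge2}\frac{m_k}{k!}\,\Delta
\left\{\sum_{j=1}^{N-1}\left[s_b(j\Delta)^k-s(j\Delta)^k\right]-1\right\}.
\end{equation}
The terms with $s_b$ form an exact Riemann sum, because $s_b(0)=0$ and $kb<N$.
For even $k$, the other terms form the trapezoidal rule for $s^k$, with error
$\cO(\Delta^2)$. By Eq.~(\ref{moments}),
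$\int_0^\beta(s_b^k-s^k)\,\dd\tau=-2\kappa_k/\Omega+\cO(b^{-2}\ln b)$. Therefore
\begin{equation}
\frac{\cZ_b[F]}{\cZ}=1+\beta\left\langle\Op\left(\frac\cC\Omega-\Delta V_1\right)
\right\rangle+\cO\left(b^{-2}\ln^2b\right).
\end{equation}
Since $\deg\cC\le2d-4$, the symbol in Eq.~(\ref{B2}) is of type (i). For
$d\le4$, the symbol $\cH+\cC/\Omega$ is of type (ii), and so is $\cH$ itself for
every $d$. This proves (B).

\subsection{Recursion for the counterterms}\label{sec:recursion}

Let the filter now be smooth. For $j\ge2$, a \emph{block} of length $j$ is a
multigraph on $1,\dots,j$ in which every bond $(l,l+1)$ lies under some line. We
give a line from $l$ to $l'>l$ the weight $\rho(\theta(l'-l))$ in place of
$r_{l'-l}$. Let $B_j$ be the sum of the ordered operator products of all blocks
of length $j$, and put
\begin{equation}
L(\zeta)=1-\zeta T-\sum_{j\ge2}\zeta^jB_j,\qquad L_0(\zeta)=1-\zeta X.\label{L}
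\end{equation}
In this subsection everything is a formal power series in $\Delta$. The term
$V_K$ affects $L$ only from order $\Delta^{K+1}$ on, so we leave it out. The
inverse temperature does not appear anywhere.

Consider the series $\sum_{k,j}\Delta^k\zeta^j\Op(a_{kj})$ in which $a_{kj}$ is
a polynomial of degree at most $dk$ whose coefficients, for each $k$, decay
faster than any power of $j$. They form a ring. Those with
$\deg a_{kj}\le dk-2$ form an ideal $\mathcal I$. We take adjoints with $\zeta$
and $\Delta$ treated as real. Then
\begin{equation}
L-L_0\in\mathcal I,\qquad L-L_0=\cO(\Delta^2),\qquad L^\dag=L.\label{start}
\end{equation}
To check this, note that a block contributing at order $\Delta^k$ has at most
$dk$ lines. One of them has length at least $(j-1)/(dk)$, which gives the rapid
decay in $j$. Each line lowers the degree by two. The counterterms in $T$ and
the differences $\Op(\cH^k)-\hat H^k$ also fall short of the maximal degree by
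at least two. A block has at least two differentiated factors, so it is
$\cO(\Delta^2)$. Finally, $D$ changes sign both under complex conjugation and
under exchange of its arguments. Taking the adjoint thus maps a block to its
mirror image.

We now find $V_1,\dots,V_{K-1}$ and a series $Q\in1+\mathcal I$, with
$Q=1+\cO(\Delta^2)$, such that
\begin{equation}
Q^\dag LQ=L_0+\cO\left(\Delta^{K+1}\right).\label{factor}
\end{equation}
Suppose that, with $V_1,\dots,V_{k-1}$ chosen and the higher $V$'s set to zero,
\begin{equation}
Q^\dag LQ=L_0+\Delta^{k+1}P(\zeta)+\cO\left(\Delta^{k+2}\right).
\end{equation}
For $k=1$ this holds with $Q=1$. By Eq.~(\ref{start}), the coefficients of $P$
are Hermitian, have degree at most $d(k+1)-2$, and decay rapidly. We divide:
\begin{equation}
P(\zeta)=\zeta P(1)+(1-\zeta)\tilde P(\zeta).
\end{equation}
Apart from the constant term, the coefficients of $\tilde P$ are tail sums of
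those of $-P$, so $\tilde P$ has the same three properties. The recursion step
is
\begin{equation}
\Op(V_k)=-P(1),\qquad
Q\to Q\left(1-\tfrac12\Delta^{k+1}\tilde P\right).\label{recursion}
\end{equation}
Adding $\Delta^kV_k$ to $F$ changes $L$ by
$\Delta^{k+1}\zeta\Op(V_k)+\cO(\Delta^{k+2})$, which cancels $\zeta P(1)$. Since
$L_0=1-\zeta+\cO(\Delta)$, the change of $Q$ cancels $(1-\zeta)\tilde P$. This
completes the induction. Each $V_k$ is real and has degree at most $d(k+1)-2$.
We define $\cC_k=\theta^kV_k$ and $V_K=\theta^{-K}|\z|^{d(K+1)}$. Then $F$ is of
type (i) and equals the symbol in Eq.~(\ref{A}).

\subsection{Cancellation to all orders}

It remains to turn the formal identity (\ref{factor}) into an estimate. We view
the sites as a circle. This is allowed because the trace is cyclic,
$r_{N-j}=-r_j$, and $D$ is antisymmetric. In Eq.~(\ref{graphs}) we discard lines
of circular length greater than $\sqrt N$, and replace $r_j$ by $\rho(\theta j)$
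on the others. For a smooth filter, the error is smaller than any power of
$\Delta$. Each remaining graph splits uniquely into blocks on disjoint arcs. We
enlarge the sum to all graphs with fewer than $K$ blocks, each having at most
$dK$ such lines.

From now on $B_j$ is restricted to these blocks and is built from the actual
operators, so $L$ is a polynomial in $\zeta$. Call a polynomial
$\sum_jA_j\zeta^j$ of degree $\cO(\sqrt N)$ \emph{local of order $k$} if the
family $(1+j)^m\Delta^{-k}A_j$ is tame for every $m$. Orders add under
multiplication. By (c) and (d),
\begin{equation}
\Sigma:=L_0-L=\zeta(T-X)+\sum_{j\ge2}\zeta^jB_j
\end{equation}
is local of order $2$. We truncate $Q$ at order $\Delta^K$ and at degree
$\sqrt N$ in $\zeta$, so that $Q-1$ is also local of order $2$. The discarded
tails in $\zeta$ and the long lines are smaller than any power of $\Delta$.
Blocks with more than $dK$ lines start beyond order $\Delta^K$. Hence (d) and
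Eq.~(\ref{factor}) give the exact identity
\begin{equation}
Q^\dag LQ=L_0+P_*,\qquad P_*\text{ local of order }K+1.\label{factor2}
\end{equation}

Next, we expand the powers of $T$ between the blocks by iterating
Eq.~(\ref{tele}). A term with $q$ insertions, each a block or a factor $T-X$, is
$\cO(N^q\Delta^{2q})=\cO(\Delta^q)$ after summation over positions. This holds
also for remainder terms that still contain $T$. Let
$R=L_0^{-1}=\sum_j\zeta^jX^j$, and let $\mathfrak t(A)$ be $N$ times the trace
of the coefficient of $\zeta^N$ in $A$. Distinguishing one of the $q$ insertions
and its starting site, we obtain
\begin{align}
\cZ_b[F]&=\Tr X^N+\sum_{q=1}^{K-1}\frac1q\,\mathfrak t\big((\Sigma R)^q\big)
+\cO(\Delta^K)\nonumber\\
&=\cZ-\mathfrak t\big(\ln_K(LR)\big)+\cO(\Delta^K).\label{trlog}
\end{align}
Here $\ln_K(1+A)$ is the logarithmic series truncated after $A^{K-1}$.

Call $A$ or $AR$ a \emph{letter} if $A$ is local of order $2$, and consider a
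word of $q$ letters, with $q$ bounded. If the word contains no $R$, its degree
in $\zeta$ is below $N$, and $\mathfrak t$ vanishes on it. Suppose it contains
$i\ge1$ factors $R$. Once the degrees of the local factors are fixed, there are
$\cO(N^{i-1})$ terms, and each contains a smoothing power of $X$. Thus
$\mathfrak t=\cO(N^i\Delta^{2q})=\cO(\Delta^q)$. For the same reason,
$\mathfrak t$ is invariant under cyclic permutations of the factors.

Equation~(\ref{factor2}) can be written as
\begin{equation}
1+P_*R=Q^\dag\cdot LR\cdot L_0QR,
\end{equation}
and each of the three factors is one plus a letter. By the
Baker--Campbell--Hausdorff theorem, $\ln_K$ of the product differs from the sum
of the three logarithms by a finite combination of commutators of words and of
words with at least $K$ letters. Therefore
\begin{equation}
\mathfrak t\ln_K(1+P_*R)=\mathfrak t\ln_KQ^\dag+\mathfrak t\ln_K(LR)
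+\mathfrak t\ln_K(L_0QR)+\cO(\Delta^K).
\end{equation}
The left side is $\cO(N\Delta^{K+1})=\cO(\Delta^K)$. The first term on the right
contains no $R$ and vanishes. The third equals
$\mathfrak t[L_0(\ln_KQ)R]=\mathfrak t\ln_KQ=0$. Hence
$\mathfrak t\ln_K(LR)=\cO(\Delta^K)$, and Eq.~(\ref{trlog}) becomes
\begin{equation}
\cZ_b[F]=\cZ+\cO\left(b^{-K}\right).
\end{equation}
This proves (A).

\section{A stable Hamiltonian without a continuum limit}\label{sec:counter}

\subsection{The model}

We take $M=n+2$ modes, with canonical pairs
$(\mathbf q,\mathbf p)\in\mathbb R^{2n}$, $(u,p_u)$ and $(y,p_y)$. Each complex
amplitude has the form $(q+\ii p)/\sqrt2$. Let
\begin{equation}
\cH=|\z|^2+\frac{y^2}2\left[(\mathbf q\cdot\mathbf p)^2
+\frac n4\left(u^2+p_u^2\right)\right].\label{model}
\end{equation}
Evidently $\cH\ge|\z|^2$. Since
$(\mathbf q\cdot\mathbf p)\#(\mathbf q\cdot\mathbf p)
=(\mathbf q\cdot\mathbf p)^2+n/4$, we also have
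\begin{equation}
\hat H=\Op(|\z|^2)+\frac{\hat y^2}2\left[\Op(\mathbf q\cdot\mathbf p)^2
+\frac n2a_u^\dag a_u\right]\ge\Op(|\z|^2).
\end{equation}

Essential self-adjointness follows from the classical argument of Wienholtz
\cite{wienholtz}. In the position representation,
$\hat H=-\frac12\nabla\cdot g\nabla+V$ with a real polynomial $V$ and
$g=\mathrm{diag}(1+y^2\mathbf q\mathbf q^T,\,1+ny^2/4,\,1)$. Because
$\hat H\ge M/2$, it suffices to exclude nonzero $\psi\in L^2$ with
$\hat H\psi=0$. Such a $\psi$ is smooth. For real $\chi\in C_c^\infty$,
integration by parts gives
\begin{equation}
M\|\chi\psi\|^2\le2\langle\chi\psi|\hat H|\chi\psi\rangle
=\int|\psi|^2\,\nabla\chi\cdot g\nabla\chi.
\end{equation}
Take $\chi=\chi_0(y/R)\,\chi_0\big(R^{-2}\ln(1+|\mathbf q|^2+u^2)\big)$, where
$\chi_0\in C_c^\infty$ equals one near zero. Then
$\nabla\chi\cdot g\nabla\chi=\cO(R^{-2})$ uniformly, and $R\to\infty$ gives
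$\psi=0$. By the min--max principle, $\cZ\le[2\sinh(\beta/2)]^{-M}$.

\subsection{A positive representation}

We use the sharp filter and denote by $\Pi$ the projection onto the retained
frequencies. For each canonical pair the Berry factor is
$\exp(\ii\int p\dot q\,\dd\tau)$. With a real white noise $\phi$, the
Hubbard--Stratonovich identity reads
\begin{equation}
e^{-\frac12\int y^2(\mathbf q\cdot\mathbf p)^2\dd\tau}
=\mathbb E_\phi\,e^{\ii\int\phi y\,\mathbf q\cdot\mathbf p\,\dd\tau}.
\end{equation}
For fixed $y$ and $\phi$, all remaining integrals are Gaussian and absolutely
convergent. They give
\begin{equation}
\cZ_b[\cH]=\cZ_b^{\rm osc}\,\mathbb E_y\left[\frac{\cN}{\det G_y}\,
\mathbb E_\phi\left(\frac{\cN}{\sqrt{\det(1+A_\phi^\dag A_\phi)}}\right)^n\,
\right],\label{positive}
\end{equation}
where the matrices act on the range of $\Pi$ and equal
\begin{equation}
G_y=\Pi\left(\partial_\tau+1+ny^2/4\right)\Pi,\qquad
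A_\phi=\Pi\left(\partial_\tau+y\phi\right)\Pi.
\end{equation}
The factor $\cZ_b^{\rm osc}\ge1/[2\sinh(\beta/2)]$ is the integral for one unit
oscillator. The path $y$ is Gaussian with covariance
$\Pi(1-\partial_\tau^2)^{-1}$. In a real basis, $G_y$ is a real matrix with a
positive definite symmetric part, so $\det G_y>0$. The integrand of
Eq.~(\ref{positive}) is thus positive, and any set of paths $y$ gives a lower
bound.

\subsection{Exponential growth}

Put $\eta=2^{-18}$ and $y_*^2=\eta^2\Omega/4$. We keep only the paths with
$y_*\le y(\tau)\le2y_*$ for all $\tau$. The constant part of $y$ has variance
$1/\beta$. The rest is independent of it and has expected supremum $\cO(\ln b)$,
by summation of its Fourier amplitudes. Since $\ln b\ll y_*$, the kept paths
have probability at least $ce^{-2\beta y_*^2}=ce^{-\pi\eta^2b}$. On them
$\|G_y\|\le(n+2)\Omega$ for large $b$. As $b!\ge(b/e)^b$, we have
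$\cN\ge\beta^{-1}(\Omega/e)^{2b}$, and so
\begin{equation}
\ln\frac{\cN}{\det G_y}\ge-2b\left[1+\ln(n+2)\right]-\cO(\ln b).\label{ucost}
\end{equation}

Let $k=\lceil3b/2\rceil$ and $h(\tau)=\frac12\Omega\cos\omega_k\tau$. We shift
$\phi\to\phi+h/y$ and apply Jensen's inequality. The shift lowers the bound on
the logarithm by
\begin{equation}
\frac12\int_0^\beta\frac{h^2}{y^2}\,\dd\tau\le\frac{\pi b}{2\eta^2}.
\label{shiftcost}
\end{equation}
After the shift, $A_\phi=A_*+\Pi y\phi\Pi$ with $A_*=\Pi(\partial_\tau+h)\Pi$.
For large $b$,
\begin{equation}
1+\mathbb E_\phi(\Pi y\phi\Pi)^2=1+\frac{2b+1}\beta\,\Pi y^2\Pi
\le\eta^2\Omega^2.
\end{equation}
Concavity of $\ln\det$ then yields
\begin{equation}
\mathbb E_\phi\ln\sqrt{\det(1+A_\phi^\dag A_\phi)}
\le\ln\prod_\sigma(\sigma+\eta\Omega),
\end{equation}
where $\sigma$ runs over the singular values of $A_*$.

In the Fourier basis, $h$ couples only the pairs of indices $(j,j-k)$ with
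$k-b\le j\le b$. There are at least $b/2$ such pairs, and they are disjoint. The
two frequencies in a pair have opposite signs and moduli in
$[\Omega/2,\Omega]$. The corresponding $2\times2$ block has singular values at
least $\Omega/4$, and its determinant is
\begin{equation}
\det\begin{pmatrix}\ii\omega_j&\Omega/4\\ \Omega/4&\ii\omega_{j-k}\end{pmatrix}
=|\omega_j\omega_{j-k}|-\frac{\Omega^2}{16}
\le\frac{15}{16}|\omega_j\omega_{j-k}|.
\end{equation}
The other singular values are the uncoupled $|\omega_j|$, including
$\omega_0=0$. Using $\ln(1+x)\le\sqrt x$, we get
\begin{align}
\prod_\sigma(\sigma+\eta\Omega)&\le\eta\Omega\beta\cN
\left(\frac{15}{16}\right)^{b/2}\prod_{j=1}^b\left(1+\frac{4\eta b}j\right)^2
\nonumber\\
&\le2\pi\eta b\,\cN e^{-b/32+8\sqrt\eta\,b}=2\pi\eta b\,\cN e^{-b/64}.
\end{align}
This gain is raised to the power $n$, while the cost (\ref{shiftcost}) is paid
once. Collecting all factors,
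\begin{equation}
\liminf_{b\to\infty}\frac{\ln\cZ_b[\cH]}b\ge\frac n{64}-\frac\pi{2\eta^2}
-\pi\eta^2-2-2\ln(n+2).
\end{equation}
The right side is positive for all large $n$, for instance for $n=2^{43}$. No
attempt was made to optimize this number. This proves (C).

The divergence comes from fields of size $y\sim\sqrt\Omega$, for which the modes
near the cut-off are strongly coupled. The remainder estimate in
\cite{urbanski} does not cover such fields.

\section{Comparison with other constructions}\label{sec:compare}

Daubechies and Klauder \cite{daubechies} represent the propagator as a limit of
Wiener integrals with the anti-normal symbol. Balaban et al.\ \cite{balaban} and
Salmhofer \cite{salmhofer} control the time-continuum limit of discrete
coherent-state integrals for bosons with two-body interactions. These results
are rigorous, but they concern other regularizations than Eq.~(\ref{Zb}), and
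they do not construct actions of arbitrary order.

High-order schemes are known in configuration space, for Hamiltonians of the
form $p^2/2+V(q)$. Bogojevi\'c et al.\ \cite{bogojevic} derive effective
time-sliced actions of increasing order. Predescu and Doll \cite{predescu}
study partial averaging and reweighting of Fourier path integrals, which reach
third order. Kunikeev et al.\ \cite{kunikeev} analyze higher cumulants of the
discarded modes, which involve several time integrations. Those methods rest on
the positive Wiener measure. Statement (A) treats an oscillatory phase-space
integral, allows any elliptic polynomial dependence on $\mathbf a$ and
$\mathbf a^\dag$, and keeps the interaction local in time.

The recursion (\ref{recursion}) follows the idea of on-shell improvement in
lattice field theory \cite{symanzik,luscher}. The factor $Q$ plays the role of a
field redefinition, which removes terms proportional to the equation of motion.
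The estimate (\ref{graphs}) is what makes this procedure valid beyond
perturbation theory in the present problem.

\section{Implications and conclusion}\label{sec:end}

For elliptic Hamiltonians, the Weyl symbol is the first term of a
cut-off-dependent symbol. Used alone, it gives the error (\ref{B1}). One
explicit counterterm removes this error even with a sharp cut-off, and for the
Bose--Hubbard model it amounts to the shifts (\ref{shift}) and a constant. With
a smooth filter, any power of the cut-off can be reached by a single action that
serves all temperatures. The model (\ref{model}) shows that stability of both
the operator and its symbol does not guarantee the existence of a continuum
limit.

The error constants depend on $\beta$ and on the number of modes. Uniformity in
the thermodynamic or zero-temperature limit is not claimed. Orders beyond the
second were obtained only for smooth filters, and we do not claim that
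ellipticity is the weakest sufficient assumption.

\appendix

\section{Derivation of the operator bounds}\label{app:operators}

Write $\langle\z\rangle=(1+|\z|^2)^{1/2}$. For a weight
$m=\langle\z\rangle^s\langle\varepsilon\z\rangle^t$, let $\mathsf S(m)$ consist
of the families of symbols with
$|\partial^\alpha a|\le C_\alpha m\langle\z\rangle^{-|\alpha|}$, uniformly in
small $\varepsilon$. These weights are admissible for the metric
$|\dd\z|^2/\langle\z\rangle^2$, with constants independent of
$\varepsilon\le1$. We use two facts from the Weyl calculus
\cite[Theorems 18.5.4 and 18.6.3]{hormander}. First, if $a\in\mathsf S(m)$ and
$a'\in\mathsf S(m')$, then
$a\#a'-aa'\in\mathsf S(mm'\langle\z\rangle^{-2})$. Second, symbols in
$\mathsf S(1)$ give uniformly bounded operators. Symbols in any
$\mathsf S(\langle\z\rangle^s)$ give tame operators \cite[Ch.~IV]{shubin}.

\paragraph{The symbol $f$}
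For both types in Eq.~(\ref{F}) and all small $\Delta\ge0$,
\begin{equation}
F\ge c\langle\z\rangle^d-C.\label{coercive}
\end{equation}
For type (ii) this is clear. For type (i) and $k<K$, one has
$|\Delta^kV_k|\le C\langle\z\rangle^{d-2}[1+(\Delta\langle\z\rangle^d)^K]$. This
is dominated by $\cH+\Delta^KV_K$ outside a fixed ball.

The function $\Phi(\mathbf y)=\Delta F(\mathbf y/\varepsilon)$ is a polynomial
in $\mathbf y$, $\mathbf y^\dag$ and $\varepsilon$. At $\varepsilon=0$ it equals
$\cH_d+V_K$ for type (i) and $\cH_d$ for type (ii). Its leading part is thus
uniformly positive definite. It follows that $e^{-\Phi}$ is bounded in the
Schwartz space, and remains uniformly integrable when its real arguments are
shifted by an imaginary vector of length at most one. Shifting the contour in
the Fourier integral proves (a), for $f$ and also for $\sqrt f$. Since $W(\xi)$
is unitary, $\|\Op(\partial^\alpha f)\|\le C_\alpha\varepsilon^{|\alpha|}$
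follows. Likewise, $|e^{D(\xi,\xi')}-1|\le|\xi||\xi'|$ gives
$\|T-\Op(\sqrt f)^2\|\le C\varepsilon^2$. Hence the self-adjoint operator $T$
satisfies $T\ge-\frac12$.

Because $\varepsilon\langle\z\rangle\le\langle\varepsilon\z\rangle$, we have
$f\in\mathsf S(\langle\varepsilon\z\rangle^{-t})$ for every $t$. So
$\|\Lambda^{M+1}\Op(\partial^\alpha f)\|\le C_\alpha\varepsilon^{-2M-2}$. As
$\Lambda^{-M-1}$ is of trace class and $\varepsilon^{-2}\le CN$, the trace norm
bound in (b) follows.

\paragraph{Uniform ellipticity}
Let $m=(\langle\z\rangle/\langle\varepsilon\z\rangle)^d$, which is comparable to
$\min(\langle\z\rangle^d,1/\Delta)$. For a large constant $C_0$,
\begin{equation}
a:=\frac{1-f}\Delta+C_0\in\mathsf S(m),\qquad a\ge cm.
\end{equation}
On $|\varepsilon\z|\le1$, the derivative bounds hold because $(1-f)/\Delta$ is
$F$ times a smooth function of $\Delta F$. On $|\varepsilon\z|\ge1$, they hold
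because $f\in\mathsf S(1)$. The lower bound follows from Eq.~(\ref{coercive}).

Start from $h=\sqrt a$ and repeatedly replace $h$ by $h+(a-h\#h)/(2\sqrt a)$.
Each step keeps $h$ real and gains a factor $\langle\z\rangle^{-2}$ in $a-h\#h$.
After finitely many steps this remainder is in $\mathsf S(1)$, so
$\Op(a)\ge-C$. Increasing $C_0$, we may assume $E:=\Op(a)\ge1$. The spectrum of
$T$ then lies in $[-\frac12,1+C_0\Delta]$, and the spectral theorem gives
\begin{equation}
\|T^j\|\le e^{C_0j\Delta},\qquad
\|E^kT^j\|\le C_k\left[(j+1)\Delta\right]^{-k}\quad(0\le j\le N).
\label{spectral}
\end{equation}

Given $a'\in\mathsf S(m^k)$, subtract $(a'/a^k)\#a\#\cdots\#a$, with $k$ factors
$a$, and repeat with the remainder. Each step again gains
$\langle\z\rangle^{-2}$. This ends with $\Op(a')=\Op(h_1)E^k+\Op(h_2)$, where
$h_1,h_2\in\mathsf S(1)$. Therefore
\begin{equation}
\|\Op(a')\psi\|\le C\|E^k\psi\|.\label{elliptic}
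\end{equation}
For $\alpha\ne0$ we have $\partial^\alpha f=-\Delta\partial^\alpha a$.
Equations~(\ref{spectral}) and (\ref{elliptic}) with $k=1$ now give
Eq.~(\ref{gap}), which completes (b).

\paragraph{Tameness and smoothing}
The symbol of $\Lambda^kT$ belongs to $\mathsf S(m^k)$. For $j\ge1$ this gives
$\|\Lambda^kT^j\psi\|\le C\|E^kT^{j-1}\psi\|$. Since $E$ commutes with $T$, the
right side is at most $C\|E^k\psi\|$. The operator $E$ is tame, because
$a\in\mathsf S(\langle\z\rangle^d)$. Hence $T^j$ is tame. If $j/N$ is bounded
away from zero, Eq.~(\ref{spectral}) bounds the right side by $C\|\psi\|$.
Splitting $T^j$ into two nearly equal powers shows that it is smoothing.

The same arguments apply to $a=\cH+C_0$ with $m=\langle\z\rangle^d$. The powers
of $\hat H+C_0$ and of $\Lambda$ bound each other, and the common domain of the
powers of either operator is the Schwartz space \cite[Ch.~IV]{shubin}. The
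spectral theorem then gives (c) for $e^{-\tau\hat H}$.

\paragraph{Taylor expansions}
Each derivative of $f$ with respect to $\Delta$ is $f$ times a polynomial in
$\z$, $\z^\dag$ and $\Delta$. The integral remainder of Taylor's formula is thus
$\Delta^{k+1}$ times a symbol in some $\mathsf S(\langle\z\rangle^s)$. For $X$,
the remainder is controlled by (c). For $T^j$ we use the identity
\begin{equation}
T^j=\sum_{i=0}^k\binom ji(T-1)^i+(T-1)^{k+1}\sum_{i=0}^{j-1}\binom{j-1-i}kT^i.
\end{equation}
Finally, the coefficient of $\Delta^k$ in $f$ has degree at most $dk$. It is
annihilated by $\partial^\alpha$ when $|\alpha|>dk$. This gives
Eq.~(\ref{small}) and proves (d).

\section{Calculation of the cut-off kernel and its moments}\label{app:kernel}

Let $t=2\pi\tau/\beta\in(0,\pi]$. Integrating the Dirichlet kernel gives
\begin{equation}
\frac t\pi+\frac2\pi\sum_{n=1}^m\frac{\sin nt}n
=\frac1\pi\int_0^t\frac{\sin(m+\frac12)x}{\sin(x/2)}\,\dd x
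=\frac2\pi\Si\left((m+\tfrac12)t\right)+\cO(1/m).
\end{equation}
The last step is an integration by parts, using that $1/\sin(x/2)-2/x$ is smooth
on $[0,\pi]$. For $m=\lfloor ab\rfloor$, the bound $|\Si'(u)|\le1/u$ allows us
to replace $m+\frac12$ by $ab$, with error $\cO(1/b)$. Integration over $\nu$
proves Eq.~(\ref{r}), because $\Si(u)=\pi/2-\cos u/u+\cO(u^{-2})$.

For a smooth filter, extend $\rho$ from $u>0$ to an odd function. Its Fourier
transform is $2[w(v)-1]/(\ii v)$. This is smooth, and all its derivatives of
positive order are integrable, so $\rho$ decays faster than any power. Comparing
Fourier coefficients gives
$r(\tau)=\sum_{m\in\mathbb Z}\rho(\Omega(\tau+m\beta))$. For
$0<\tau\le\beta/2$, the terms with $m\ne0$ are smaller than any power of $1/b$.

Return to a general filter. Let $g$ be smooth on $[0,\beta]$, with
$g(\beta-\tau)=-g(\tau)$ and $g(0)=0$. Its periodic extension is $C^1$ and
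piecewise smooth, so its Fourier coefficients are $\cO(|n|^{-3})$. Those of $r$
are $\cO(1/|n|)$ and vanish for $|n|\le b/2$. We conclude that
\begin{equation}
\int_0^\beta rg\,\dd\tau=\cO(b^{-3}),\qquad
\Delta\sum_{j=1}^{N-1}r_jg(j\Delta)=\cO(\Delta^2).\label{osc}
\end{equation}
The second estimate follows by comparing the sum with the integral. For $sg$ the
sum is the trapezoidal rule. For $s_bg$ the error comes only from coefficients
of $g$ with $|n|\ge N-b$, and is $\cO(N^{-3}\ln N)$.

For even $k$, write $s_b^k-s^k=\sum_{i\ge1}\binom kis^{k-i}r^i$. Every term is
symmetric about $\beta/2$. For $i\ge2$, Eq.~(\ref{r}) and $s=1+\cO(\tau)$ give
\begin{equation}
\int_0^\beta s^{k-i}r^i\,\dd\tau=\frac2\Omega\int_0^\infty\rho^i\,\dd u
+\cO\left(b^{-2}\ln b\right).
\end{equation}
For $i=1$, Eq.~(\ref{osc}) with $g=s^{k-1}-s$ reduces the integral to
\begin{equation}
\int_0^\beta sr\,\dd\tau=\frac{2\beta}{\pi^2}\sum_{n>0}\frac{w_n-1}{n^2}
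=-\frac{2\beta}{\pi^2b}\int\frac{\dd\nu(a)}a+\cO(b^{-2}).
\end{equation}
The main term equals $(2/\Omega)\int_0^\infty\rho\,\dd u$, since
$\int_0^\infty[\Si(u)-\pi/2]\,\dd u=-1$. Summing over $i$,
\begin{equation}
\int_0^\beta\left(s_b^k-s^k\right)\dd\tau=-\frac{2\kappa_k}\Omega
+\cO\left(b^{-2}\ln b\right).\label{moments}
\end{equation}

For the sharp filter, $uS'(u)=(2/\pi)\sin u$. We integrate Eq.~(\ref{kappa}) by
parts twice. The oscillating boundary terms cancel by the asymptotics of $\Si$,
which leaves
\begin{equation}
\kappa_k=\frac{2k(k-1)}{\pi^2}\int_0^\infty S(u)^{k-2}\,\frac{\sin2u}u\,\dd u.
\end{equation}
Hence $\kappa_2=2/\pi$. The function $S^2-1$ is entire of exponential type $2$
and square integrable on $\mathbb R$. By the Paley--Wiener theorem, its integral
against $\sin2u/(\pi u)$ over $\mathbb R$ is its value at zero, namely $-1$. The
integral of $\sin2u/(\pi u)$ itself is $1$. Adding the two gives $\kappa_4=0$.

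\end{document}
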